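\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\as}{{\mathcal A}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Su}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\vskip8pt\noindent{\bf #1}}

\begin{document}
\title[Optimal profiles in Stokes flows: short proofs]
{Short proofs of existence and regularity for optimal profiles in Stokes flows}
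\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur, Chambolle, Giacomini and Nahon proved that the relaxed problem of minimal drag for a Stokes flow with Navier conditions has a solution in every dimension, and that in the plane the boundary of an optimal obstacle is essentially closed and the velocity is smooth away from it. We give short proofs of both theorems under the original hypotheses. Existence follows from a single lower semicontinuity result, obtained by testing a chain rule with oscillating functions. Regularity follows from a direct comparison with the Stokes flow in a disc. Neither proof uses a blow-up argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a viscous incompressible fluid move steadily through a bounded region $\Om\subset\R^d$, $d\ge2$, past a body $E$. In the Stokes regime, with a constant velocity on $\partial\Om$ and with {\it Navier conditions} on $\partial E$, the drag on the body is proportional to the dissipated power
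$$
\int_{\Om\setminus E}|e(u)|^2\,dx+\int_{\partial E}|u|^2\,d\Ha^{d-1}.
$$
Here $u$ is the velocity, which is tangent to $\partial E$, $e(u)$ is its symmetrized gradient, and the physical constants are set to one. The design problem consists in minimizing the sum of this quantity, of the area of $\partial E$, and of a cost $f(|E|)$ for the volume.

For a fluid which adheres to the body, drag minimization was studied among others by Pironneau \cite{P73} and \v{S}ver\'ak \cite{Sv93}. For the Navier conditions, Bucur, Chambolle, Giacomini and Nahon \cite{BCGN} introduced a relaxation in which $E$ has finite perimeter and $u$ is a special function of bounded deformation, whose jump set $J_u$ records the parts of the body that have collapsed to surfaces. Our purpose is to give simpler proofs of their two main theorems.

\vskip8pt
The first one (Theorem \ref{main1} below) asserts that the relaxed problem has a solution. Two points are delicate:
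\begin{itemize}
\item[(a)] the traces $u^\pm$ must remain tangent to $J_u$ in the limit;
\item[(b)] the surface energy, which depends on $u^+$ and $u^-$ separately, must be lower semicontinuous.
\end{itemize}
In \cite{BCGN}, point (a) is derived from the theory of symmetric jointly convex integrands of Friedrich, Perugini and Solombrino \cite{FPS}. Point (b) is treated by a different and longer argument, which combines a blow-up, sections in a large number of directions, and a combinatorial lemma.

We obtain both points from one statement, Theorem \ref{thm:lsc}. As in \cite{FPS}, and in the earlier theory of jointly convex integrands in $BV$ \cite[Section 5.3]{AFP}, we pass to the limit in the distributions $\dv(\nabla g(u))$ for smooth potentials $g$. The observation that makes this enough is that a small, rapidly oscillating potential, supported near a given point, can have a prescribed gradient $p$ at that point while its gradient stays everywhere close to the segment $[-p,p]$. The two traces can thus be tested independently. The chain rule we need is derived in a few lines by Fourier inversion.

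\vskip8pt
The second theorem (Theorem \ref{main2}) states that, if $d=2$ and $f$ is Lipschitz, then $J_u\cup\partial^*E$ is essentially closed and $u$ is smooth outside its closure. Since the work of De Giorgi, Carriero and Leaci \cite{DGCL}, such results are deduced from the decay of the energy in balls containing little jump. In linear elasticity the decay has been obtained by contradiction and compactness \cite{CFI19,CCI,FLS}, and \cite{BCGN} follows this route. It requires a Sobolev competitor which is divergence free and whose energy is at most $1+o(1)$ times that of $u$. This competitor is built from the Korn--Poincar\'e inequality and the mollification estimates of Chambolle, Conti and Francfort \cite{CCF}, followed by a correction of the divergence.

We take as competitor the Stokes flow $h$ with the boundary values of $u$ on a suitable circle, much as one uses harmonic extensions for the planar Mumford--Shah problem \cite{David}. If $\sigma$ is the stress of $h$, pressure included, then for {\it any} Sobolev field $v$ with these boundary values
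\begin{equation}\label{eq:key}
\int|e(u)-e(h)|^2\,dx=\int|e(u)|^2\,dx-\int|e(h)|^2\,dx+2\int\sigma:\big(e(v)-e(u)\big)\,dx.
\end{equation}
The field $v$ is not a competitor, so it need not be divergence free, and no sharp bound on its energy is needed. It is enough that $e(v)-e(u)$ vanish outside a small set and be bounded in $L^2$ by a multiple of $\|e(u)\|_2$. A Whitney covering yields such a field, and the decay estimate follows directly.

Apart from textbook material, we use only the slicing and compactness theorems for $SBD$. No result of \cite{BCGN}, \cite{FPS}, or of the literature on Korn inequalities with small jump sets is assumed.

\vskip8pt
Section \ref{sec:prel} lists the standard facts we rely on, and Section \ref{sec:results} contains the relaxed problem and the two theorems. Lower semicontinuity is established in Section \ref{sec:lsc} and applied to existence in Section \ref{sec:ex}. Section \ref{sec:reg}, which is independent of these two, deals with regularity.

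\section{Notation and preliminaries}\label{sec:prel}

\subsection{Basic notation}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$, $B_r:=B_r(0)$, and $\lambda B$ for the ball concentric with $B$ and $\lambda$ times as large. The Lebesgue measure is $|\cdot|$, the reduced boundary of a set of finite perimeter $E$ is $\partial^*E$, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. A {\it rigid motion} is an affine map $a$ with $e(a)=0$. For $BV$ functions and sets of finite perimeter we follow \cite{AFP}.

We recall two density properties \cite[Sections 2.3 and 2.4]{EG}. If $J\subset\R^2$ is a Borel set with $\Ha^1(J)<+\infty$, and $\psi\in L^1(\R^2)$, then
\begin{align}
\limsup_{r\to0}\frac1r\Ha^1(J\cap B_r(x))&\ge1&&\text{for $\Ha^1$-a.e. }x\in J,\label{eq:dens1}\\
\lim_{r\to0}\frac1r\Big[\int_{B_r(x)}|\psi|\,dy+\Ha^1(J\cap B_r(x))\Big]&=0&&\text{for $\Ha^1$-a.e. }x\notin J.\label{eq:dens0}
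\end{align}

\subsection{Functions of bounded deformation}
Let $A\subset\R^d$ be open and bounded. A field $u\in L^1(A;\R^d)$ belongs to $BD(A)$ if $\E u:=\frac12(Du+Du^T)$ is a finite measure. This is a Banach space for the norm $\|u\|_1+|\E u|(A)$. The field belongs to $SBD(A)$ if moreover
$$
\E u=e(u)\,dx+(u^+-u^-)\odot\nu_u\,\Ha^{d-1}\lfloor J_u,
$$
where $J_u$ is the jump set, which is countably rectifiable, $\nu_u$ is its normal, and $u^\pm$ are the one-sided traces.

The following facts are classical \cite{Temam,ACDM}. One-sided traces exist $\Ha^{d-1}$-a.e.\ on every countably rectifiable subset of $A$. On a ball $B$ of radius $r$, the trace operator $BD(B)\to L^1(\partial B;\R^d)$ is continuous, Green's formula holds, and for each $u\in BD(B)$ there is a rigid motion $b$ with
\begin{equation}\label{eq:poincare}
\|u-b\|_{L^1(B)}\le Cr|\E u|(B).
\end{equation}
If $\E u\in L^2(B)$, then $u\in H^1(B;\R^d)$ by Korn's inequality.

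The next two results are taken from \cite[Section 4]{ACDM} and \cite{BCDM}, respectively.

\begin{theorem}[\bf Sections]\label{thm:sections}
Let $u\in SBD(A)$ and $|\xi|=1$, and orient $J_u$ so that $\nu_u\cdot\xi\ge0$. For $\Ha^{d-1}$-a.e.\ $y\in\xi^\perp$, the function $t\mapsto u(y+t\xi)\cdot\xi$ is of class $SBV$, with approximate derivative $e(u)\xi\cdot\xi$. It jumps exactly at the points of $J_u$ where $u^+\cdot\xi\ne u^-\cdot\xi$, and its right and left limits there are $u^+\cdot\xi$ and $u^-\cdot\xi$.
\end{theorem}

Sums over jump points are integrated in $y$ by means of the area formula
\begin{equation}\label{eq:area}
\int_{\xi^\perp}\sum_{x\in J_u\cap(y+\R\xi)}\psi(x)\,d\Ha^{d-1}(y)=\int_{J_u}\psi\,|\nu_u\cdot\xi|\,d\Ha^{d-1}.
\end{equation}

\begin{theorem}[\bf Compactness]\label{thm:compact}
Let $A$ be a ball, and let $u_n\in SBD(A)$ be bounded in $BD(A)$ and satisfy
\begin{equation}\label{eq:bound}
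\sup_n\big[\|e(u_n)\|_{L^2(A)}+\Ha^{d-1}(J_{u_n})\big]<+\infty.
\end{equation}
Then there is $u\in SBD(A)$ with $\Ha^{d-1}(J_u)<+\infty$ such that, along a subsequence, $u_n\to u$ in $L^1$ and $e(u_n)\rightharpoonup e(u)$ weakly in $L^2$.
\end{theorem}

\subsection{The Stokes system in a disc}

\begin{theorem}\label{thm:stokes}
Let $B\subset\R^2$ be a disc, and let $v\in H^1(B;\R^2)$ satisfy $\int_B\dv v\,dx=0$. There are $h\in v+H^1_0(B;\R^2)$ and $p\in L^2(B)$, smooth in $B$, such that $h$ and $\sigma:=e(h)-pI$ are divergence free and, for a universal constant $C$,
\begin{equation}\label{eq:stokes}
\|\sigma\|_{L^2(B)}\le C\|e(v)\|_{L^2(B)},\qquad
|\sigma(x)|\le \frac{C\|e(v)\|_{L^2(B)}}{\dist(x,\partial B)}\quad\text{for }x\in B.
\end{equation}
\end{theorem}

This is the basic $H^1\times L^2$ theory of the Stokes system \cite[Chapter IV]{BF}, applied after subtracting from $v$ the rigid motion given by Korn's inequality. The second bound follows from the first by the interior estimate for biharmonic functions, since $\Delta p=0$ and $\Delta^2h=0$. Both bounds are invariant under scaling.

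\section{The relaxed problem and statements of the main results}\label{sec:results}

Throughout, $\Om\subset\R^d$ is a bounded open set with Lipschitz boundary, $V\in C^1(\R^d;\R^d)$ is divergence free, and $\Om'$ is a bounded open set containing $\overline\Om$. The setting is that of \cite[Section 4]{BCGN}.

\begin{definition}[\bf Admissible configurations]\label{def:adm}
The class $\as(V)$ consists of the pairs $(E,u)$, with $E\subseteq\Om$ of finite perimeter and $u\in SBD(\Om')\cap L^2(\Om';\R^d)$, such that
\begin{itemize}
\item[(a)] $\dv u=0$ in $\mathcal D'(\Om')$;
\item[(b)] $u=0$ a.e.\ in $E$, and $u=V$ a.e.\ in $\Om'\setminus\overline\Om$;
\item[(c)] $u^\pm\cdot\nu=0$ $\Ha^{d-1}$-a.e.\ on $\partial^*E\cup J_u$, where $\nu$ is the normal to this set.
\end{itemize}
\end{definition}

On $\partial^*E$ we call $u^+$ the outer trace. The inner trace $u^-$ is zero by (b). Hence both traces vanish a.e.\ on $\partial^*E\setminus J_u$, and (c) has to be checked only on $J_u$. The energy is
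$$
\J(E,u):=\int_{\Om'}|e(u)|^2\,dx+\Su(E,u)+f(|E|),
$$
where the Navier and area terms are collected in
$$
\Su(E,u):=\int_{\partial^*E}\big(1+|u^+|^2\big)\,d\Ha^{d-1}+\int_{J_u\setminus\partial^*E}\big(2+|u^+|^2+|u^-|^2\big)\,d\Ha^{d-1}.
$$

\begin{remark}\label{rem:ball}
The class $\as(V)$ contains $(\emptyset,V)$. Since admissible fields can be extended by $V$, a change of $\Om'$ only adds a constant to $\J$. We may and do assume that $\Om'$ is a ball.
\end{remark}

The two statements below are Theorems 4.8 and 4.10 of \cite{BCGN}.

\begin{theorem}[\bf Existence]\label{main1}
Let $f:[0,|\Om|]\to[0,+\infty]$ be lower semicontinuous and not identically $+\infty$. Then $\J$ attains its minimum on $\as(V)$.
\end{theorem}

\begin{theorem}[\bf Regularity in the plane]\label{main2}
Let $d=2$, let $f:[0,|\Om|]\to[0,+\infty)$ be Lipschitz, and let $(E,u)$ minimize $\J$ on $\as(V)$. Then the set $J:=J_u\cup\partial^*E$ satisfies
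$$
\Ha^1\big(\Om\cap(\overline J\setminus J)\big)=0,
$$
and $u\in C^\infty(\Om\setminus\overline J;\R^2)$.
\end{theorem}

\section{Two technical results in $SBD$}\label{sec:lsc}

In this section $A\subset\R^d$ is open and bounded.

\subsection{A chain rule}
The following identity is the case of smooth potentials in the integration by parts formula of \cite[Section 5]{FPS}.

\begin{lemma}\label{lem:chain}
Let $u\in SBD(A)$ with $\Ha^{d-1}(J_u)<+\infty$, and let $g\in C^\infty_c(\R^d)$. Then, in $\mathcal D'(A)$,
\begin{equation}\label{eq:chain}
\dv\big(\nabla g(u)\big)=\nabla^2g(u):e(u)\,dx+\big(\nabla g(u^+)-\nabla g(u^-)\big)\cdot\nu_u\,\Ha^{d-1}\lfloor J_u.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\R^d\setminus\{0\}$, Theorem \ref{thm:sections}, the one-dimensional chain rule and \eqref{eq:area} give
$$
\dv\big(\xi\,e^{i\xi\cdot u}\big)=i\,e^{i\xi\cdot u}\,e(u)\xi\cdot\xi\,dx+\big(e^{i\xi\cdot u^+}-e^{i\xi\cdot u^-}\big)\,\xi\cdot\nu_u\,\Ha^{d-1}\lfloor J_u.
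$$
After multiplication by $i$, this is \eqref{eq:chain} for the potential $z\mapsto e^{i\xi\cdot z}$. Now write $g(z)=\int\hat g(\xi)e^{i\xi\cdot z}\,d\xi$ and integrate the identity, applied to a test function, against $\hat g(\xi)\,d\xi$. Fubini's theorem applies because $(1+|\xi|^2)\hat g\in L^1$, $e(u)\in L^1$ and $\Ha^{d-1}(J_u)<+\infty$.
\end{proof}

\subsection{Lower semicontinuity of surface energies}

\begin{theorem}\label{thm:lsc}
Let $\phi:\R^d\times\R^d\to[0,+\infty)$ be lower semicontinuous, with $\phi(z,\cdot)$ a seminorm for every $z$, and set
$$
\Phi(u):=\int_{J_u}\big[\phi(u^+,\nu_u)+\phi(u^-,\nu_u)\big]\,d\Ha^{d-1}.
$$
Let $u_n\in SBD(A)$ satisfy \eqref{eq:bound} and converge in $L^1$ to $u\in SBD(A)$, with $\Ha^{d-1}(J_u)<+\infty$. Then $\Phi(u)\le\liminf_n\Phi(u_n)$.
\end{theorem}

\begin{proof}
Fix $\eps>0$, and let $\mathcal G$ be the set of $g\in C_c^\infty(\R^d)$ such that
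$$
|\nabla g(z)\cdot\nu|\le\phi(z,\nu)+\eps\qquad\text{for all $z\in\R^d$ and }|\nu|=1.
$$

\step{Step 1: Oscillating potentials.} We show that, whenever $a\ne b$ and $|\nu_0|=1$, some $g\in\mathcal G$ satisfies
\begin{equation}\label{eq:attain}
\big(\nabla g(a)-\nabla g(b)\big)\cdot\nu_0=\phi(a,\nu_0)+\phi(b,\nu_0).
\end{equation}
As $\phi(a,\cdot)$ is a seminorm, there is $p\in\R^d$ with $p\cdot\nu_0=\phi(a,\nu_0)$ and $|p\cdot\nu|\le\phi(a,\nu)$ for all $\nu$. By the lower semicontinuity of $\phi$ and the compactness of the sphere, there is $\rho\in(0,|a-b|/2)$ such that
$$
|p\cdot\nu|\le\phi(z,\nu)+\eps/2\qquad\text{for $z\in B_\rho(a)$ and }|\nu|=1.
$$
Take $\chi\in C_c^\infty(B_\rho(a);[0,1])$ with $\chi(a)=1$, and put
$$
g_a(z):=\frac1k\,\chi(z)\sin\big(k\,p\cdot(z-a)\big).
$$
Then $\nabla g_a(a)=p$ and $|\nabla g_a\cdot\nu|\le\chi\,|p\cdot\nu|+\|\nabla\chi\|_\infty/k$ for $|\nu|=1$. So $g_a\in\mathcal G$ if $k$ is large. Construct $g_b$ in the same way. The two supports are disjoint, hence $g:=g_a-g_b$ belongs to $\mathcal G$ and satisfies \eqref{eq:attain}.

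\step{Step 2: Passage to the limit.} We may assume that $\Phi(u_n)$ has a finite limit, that $|e(u_n)|\rightharpoonup m$ weakly in $L^2(A)$, and that the measures
$$
\mu_n:=\big[\phi(u_n^+,\nu_{u_n})+\phi(u_n^-,\nu_{u_n})+2\eps\big]\,\Ha^{d-1}\lfloor J_{u_n}
$$
converge weakly* in $A$ to a measure $\mu$. For $g\in\mathcal G$ and $\zeta\in C_c^\infty(A)$, Lemma \ref{lem:chain} gives
$$
\Big|\int_A\nabla g(u_n)\cdot\nabla\zeta\,dx\Big|\le\int_A|\zeta|\,d\mu_n+\|\nabla^2g\|_\infty\int_A|\zeta|\,|e(u_n)|\,dx.
$$
In the limit we obtain $|\dv(\nabla g(u))|\le\mu+\|\nabla^2g\|_\infty\,m\,dx$ as measures. Restrict this inequality to the Lebesgue negligible set $J_u$, and apply Lemma \ref{lem:chain} to $u$. If $\theta$ is the density of the absolutely continuous part of $\mu$ with respect to $\Ha^{d-1}\lfloor J_u$, we find
$$
\big(\nabla g(u^+)-\nabla g(u^-)\big)\cdot\nu_u\le\theta\qquad\text{$\Ha^{d-1}$-a.e.\ on }J_u.
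$$
Since $\mathcal G$ is separable in the $C^1$ norm, the exceptional set can be taken independent of $g$. By Step 1, $\phi(u^+,\nu_u)+\phi(u^-,\nu_u)\le\theta$ a.e.\ on $J_u$. Therefore
$$
\Phi(u)\le\mu(A)\le\liminf_n\mu_n(A)\le\lim_n\Phi(u_n)+2\eps\sup_n\Ha^{d-1}(J_{u_n}),
$$
and we let $\eps\to0$.
\end{proof}

\section{Existence of minimizers: proof of Theorem \ref{main1}}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\inf\J=+\infty$, every element of the nonempty class $\as(V)$ is a minimizer. Otherwise let $(E_n,u_n)$ be a minimizing sequence with bounded energy.

\step{Step 1: Compactness.} Since $u_n^-=0$ on $\partial^*E_n$, we have
$$
\Ha^{d-1}(\partial^*E_n)+\int_{\Om'}|e(u_n)|^2\,dx+\int_{J_{u_n}}\big(1+|u_n^+|^2+|u_n^-|^2\big)\,d\Ha^{d-1}\le C,
$$
with $C$ independent of $n$. In particular $|\E u_n|(\Om')$ is bounded. Let $\xi$ be a coordinate vector. On almost every chord $L$ of $\Om'$ parallel to $\xi$, the function $u_n\cdot\xi$ has finitely many jumps and equals $V\cdot\xi$ near the ends. Integrating its derivative from the nearest jump or end, we get
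$$
\|u_n\cdot\xi\|_{L^\infty(L)}^2\le C\Big[1+\int_L|e(u_n)|^2\,d\Ha^1+\sum_{L\cap J_{u_n}}\big(|u_n^+|^2+|u_n^-|^2\big)\Big].
$$
Integration over the chords and \eqref{eq:area} show that $(u_n)$ is bounded in $L^2(\Om';\R^d)$. By Theorem \ref{thm:compact} and compactness in $BV$, along a subsequence
$$
u_n\to u\ \text{ and }\ 1_{E_n}\to1_E\ \text{ in }L^1,\qquad e(u_n)\rightharpoonup e(u)\ \text{ weakly in }L^2,
$$
where $E\subseteq\Om$ has finite perimeter, $u\in SBD(\Om')\cap L^2(\Om';\R^d)$ and $\Ha^{d-1}(J_u)<+\infty$.

\step{Step 2: Admissibility of the limit.} Conditions (a) and (b) of Definition \ref{def:adm} are stable under $L^1$ convergence. For (c), apply Theorem \ref{thm:lsc} with $\phi(z,\nu)=|z\cdot\nu|$: since $\Phi(u_n)=0$ for all $n$, we get $\Phi(u)=0$. Thus $(E,u)\in\as(V)$.

\step{Step 3: Minimality.} The first and last terms of $\J$ are lower semicontinuous. To treat $\Su$ we mark the obstacle by a generic constant, a device from \cite[Section 6]{BCGN}. All but countably many $b\in\R^d$ satisfy $u^\pm\ne b$ a.e.\ on $J_u\cup\partial^*E$ and $u_n^\pm\ne b$ a.e.\ on $J_{u_n}\cup\partial^*E_n$ for every $n$. Fix such a $b$ and set
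$$
w:=u+b1_E,\qquad w_n:=u_n+b1_{E_n},\qquad\phi(z,\nu):=(1+|z|^2)\,1_{\{z\ne b\}}\,|\nu|.
$$
On $\partial^*E$ the traces of $w$ are $u^+\ne b$ and $b$. At $\Ha^{d-1}$-a.e.\ other point, $E$ has density $1$ or $0$. In the first case neither $u$ nor $w$ jumps, and in the second they have the same jumps and traces. Hence $\Phi(w)=\Su(E,u)$, and likewise $\Phi(w_n)=\Su(E_n,u_n)$. Moreover $w_n\to w$ in $L^1$, $e(w_n)=e(u_n)$, and $J_{w_n}=J_{u_n}\cup\partial^*E_n$ up to a negligible set. Theorem \ref{thm:lsc} yields
$$
\Su(E,u)\le\liminf_n\Su(E_n,u_n),
$$
so $(E,u)$ is a minimizer.
\end{proof}

\section{Regularity of planar minimizers: proof of Theorem \ref{main2}}\label{sec:reg}

From now on $d=2$, and $C$ denotes universal constants. In Subsection \ref{sec:repl} we construct the auxiliary field $v$ of \eqref{eq:key}. In Subsection \ref{sec:decay} we deduce the decay of the energy, and in Subsection \ref{sec:end} we iterate it.

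\subsection{The replacement lemma}\label{sec:repl}
A field with a small jump set agrees with a Sobolev field outside a small set. This is due to Conti, Focardi and Iurlano \cite{CFI17} in the plane, and to Cagnetti, Chambolle and Scardia \cite{CCS} in general. We prove the variant we need by a Calder\'on--Zygmund decomposition with respect to the measure $\Ha^1\lfloor J_u$, following the pattern of Lipschitz truncation (see for instance \cite{BDG}). Local rigid motions on Whitney-type coverings were used for related purposes in \cite{Fr,CFI17,CCI}.

\begin{lemma}[\bf Replacement Lemma]\label{lem:repl}
Let $u\in SBD(B_r)$ with $e(u)\in L^2(B_r)$ and $\ell:=\Ha^1(J_u)<+\infty$. There are a function $F\ge0$ on $B_r$ and a measurable set $S\subseteq(0,r)$ with
\begin{equation}\label{eq:F}
\|F\|_{L^2(B_r)}\le C\|e(u)\|_{L^2(B_r)},\qquad|\{F\ne0\}|\le C\ell^2,\qquad|(0,r)\setminus S|\le C\ell,
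\end{equation}
and with the following property. For every $s\in S$ there is $v\in H^1(B_s;\R^2)$ which has the same trace on $\partial B_s$ as $u|_{B_s}$ and satisfies $|e(v)-e(u)|\le F$ a.e.\ in $B_s$.
\end{lemma}

We shall use twice an elementary remark:
\begin{equation}\label{eq:affine}
\text{if $a$ is affine and }\ |B_\rho(x)\cap\{|a|\le M\}|\ge\rho^2/16,\ \text{ then }|a|\le CM\text{ on }B_\rho(x).
\end{equation}
Indeed, a nonconstant component $a^k$ satisfies $|a^k|\le M$ only on a strip of width $2M/|\nabla a^k|$, so that $\rho|\nabla a^k|\le CM$.

The local ingredient is a weak form of the Korn--Poincar\'e inequality of \cite{CCF}, for which two base points suffice in the plane.

\begin{lemma}\label{lem:rigid}
There is a universal $\eta\in(0,1)$ with the following property. Let $B$ be a disc of radius $\rho$, let $u\in SBD(B)$ satisfy $\Ha^1(J_u)\le\eta\rho$, and let $m:=\rho^{-2}\int_B|e(u)|\,dx$. Then there is a rigid motion $a$ such that
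\begin{itemize}
\item[(a)] $|u-a|\le C\rho m$ in $B$, except on a set of area at most $\rho^2/16$;
\item[(b)] $\|u-a\|_{L^1(B)}\le C\rho\,|\E u|(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $B=B_1$. Put $\delta:=1/100$ and $\eta:=\delta/(16\pi)$, fix a Borel representative of $u$, and set
$$
Z:=\big\{(x,y)\in B\times B:\ |(u(x)-u(y))\cdot(x-y)|>2m/\eta\big\}.
$$
Fix $z\in B_2\setminus\{0\}$. Among the chords parallel to $z$, those which meet $J_u$ project onto a subset of $z^\perp$ of length at most $\eta$. So do those on which the integral of $|e(u)|$ exceeds $m/\eta$. Together they cover an area at most $4\eta$. Theorem \ref{thm:sections}, applied on the other chords, gives $|\{y:(y+z,y)\in Z\}|\le4\eta$. Integrating in $z$, we get $|Z|\le16\pi\eta=\delta$.

Hence $Z_y:=\{x:(x,y)\in Z\}$ has area at most $\delta$, except for $y$ in a set of area at most $1$. Since $1+\delta+\pi/4<\pi$, we can choose first $y_1$ and then $y_2$ in $B$ with
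$$
|Z_{y_1}|\le\delta,\qquad|Z_{y_2}|\le\delta,\qquad y_2\notin Z_{y_1},\qquad|y_2-y_1|\ge1/2.
$$
Choose the translation and the rotation in $a$ so that $w:=u-a$ vanishes at $y_1$ and $w(y_2)$ is parallel to $y_2-y_1$. Replacing $u$ by $w$ does not change $Z$, so $|w(y_2)|\le4m/\eta$. For $x\in B\setminus(Z_{y_1}\cup Z_{y_2})$ it follows that
$$
|w(x)\cdot(x-y_i)|\le2m/\eta+2|w(y_i)|\le10\,m/\eta,\qquad i=1,2.
$$
If in addition $x$ is at distance at least $\delta$ from the line through $y_1$ and $y_2$, then $|\det(x-y_1,x-y_2)|\ge\delta/2$, and so $|w(x)|\le Cm$. The excluded points have area at most $6\delta<1/16$, which proves (a).

Let $b$ be as in \eqref{eq:poincare}. Then $|u-b|\le C|\E u|(B)$ outside a set of area at most $1$. By (a), \eqref{eq:affine} and $m\le|\E u|(B)$, we get $|a-b|\le C|\E u|(B)$ on $B$. Now (b) follows from \eqref{eq:poincare}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repl}]
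There are three steps.

\step{Step 1: The bad set.} Let $U$ be the union of all discs $B_\rho(x)\subset\R^2$ such that
$$
\Ha^1(J_u\cap B_\rho(x))>\eta\rho/5.
$$
This set is open and bounded, and $\Ha^1(J_u\setminus U)=0$ by \eqref{eq:dens1}. By Vitali's covering lemma, $U$ is covered by discs whose radii add up to at most $25\ell/\eta$. Therefore $|U|\le C\ell^2$, and
$$
S:=\{s\in(0,r):\ \partial B_s\cap U=\emptyset\}
$$
satisfies the last inequality in \eqref{eq:F}.

Take a Whitney covering of $U$ by discs $D_j=B_{r_j}(x_j)$, with $r_j=\frac14\dist(x_j,\R^2\setminus U)$, such that the discs $\frac1{20}D_j$ are disjoint and the discs $\frac14D_j$ cover $U$ (again by Vitali's lemma). The radii of two intersecting discs $D_i,D_j$ differ by a factor at most $2$, so each disc meets at most $C$ others. Let $\varphi_j\in C_c^\infty(\frac12D_j;[0,1])$ be a partition of unity on $U$ with $|\nabla\varphi_j|\le C/r_j$.

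Since $5D_j$ is not contained in $U$, we have $\Ha^1(J_u\cap5D_j)\le\eta r_j$. Thus Lemma \ref{lem:rigid} applies in each $D_j\subseteq B_r$. We denote by $a_j$ and $m_j$ the corresponding $a$ and $m$.

\step{Step 2: Definition of $v$.} Let $s\in S$. Every $D_j$ which meets $B_s$ is contained in $B_s$, because it is connected and misses $\partial B_s$. On $B_s$ set
$$
w:=\sum_{D_j\subseteq B_s}\varphi_j(u-a_j),\qquad v:=u-w.
$$
By Lemma \ref{lem:rigid}(b), the $BD$ norm of the $j$-th term is at most $C(1+r)|\E u|(D_j)$. As the discs have bounded overlap, the series converges absolutely in $BD(B_s)$. Its terms have compact support in $U\cap B_s$. Consequently $w$ has zero trace on $\partial B_s$, and $|\E w|(B_s\setminus U)=0$.

On $B_s\setminus U$ we thus have $\E v=\E u=e(u)\,dx$, because $\Ha^1(J_u\setminus U)=0$. On the open set $U\cap B_s$ the field $v=\sum_j\varphi_ja_j$ is smooth. So $\E v=e(v)\,dx$ on the whole of $B_s$, with $e(v)=e(u)$ a.e.\ outside $U$.

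\step{Step 3: Estimate of $e(v)$.} Suppose that $D_i,D_j\subseteq B_s$, that $\frac12D_i$ meets $\frac12D_j$, and, say, that $r_j\le r_i$. Then $D_i\cap D_j$ contains a disc of radius $r_i/4$. After removing the two exceptional sets of Lemma \ref{lem:rigid}(a), there remains a set of area at least $(\pi-2)r_i^2/16$ on which $|a_i-a_j|\le Cr_i(m_i+m_j)$. By \eqref{eq:affine}, a bound of the same form holds on all of $D_i$.

Now let $x\in U\cap B_s$, and choose $i$ with $x\in\frac12D_i$. Since $\sum_j\nabla\varphi_j(x)=0$ and $e(a_j)=0$,
$$
|e(v)(x)|=\Big|\sum_j\nabla\varphi_j(x)\odot\big(a_j(x)-a_i(x)\big)\Big|\le C_1\sum_{D_j\subseteq B_r}m_j1_{D_j}(x)
$$
for a universal $C_1$. Hence $|e(v)-e(u)|\le F$ a.e.\ in $B_s$, where
$$
F:=|e(u)|\,1_U+C_1\sum_{D_j\subseteq B_r}m_j1_{D_j}.
$$
This function does not depend on $s$ and vanishes outside $U$. By the Cauchy--Schwarz inequality, $m_j^2|D_j|\le C\int_{D_j}|e(u)|^2\,dx$, so the bounded overlap gives $\|F\|_2\le C\|e(u)\|_2$. This completes \eqref{eq:F}. Finally $\E v\in L^2(B_s)$, whence $v\in H^1(B_s;\R^2)$.
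\end{proof}

\subsection{The decay estimate}\label{sec:decay}
Let $(E,u)$ and $J$ be as in Theorem \ref{main2}. The energy of $(E,u)$ is finite, by comparison with $(\emptyset,V)$. We set $\Lambda:=\pi\operatorname{Lip}(f)$ and
$$
G(x,r):=\int_{B_r(x)}|e(u)|^2\,dy+\Ha^1(J\cap B_r(x)).
$$

\begin{proposition}[\bf Decay estimate]\label{prop:decay}
There are universal constants $C_0>0$ and $\tau_0\in(0,1/4]$ such that, if $0<\tau\le\tau_0$, $\overline{B_r(x)}\subset\Om$ and $\Ha^1(J\cap B_r(x))\le\tau^6r$, then
$$
G(x,\tau r)\le C_0\tau^2G(x,r)+2\Lambda r^2.
$$
\end{proposition}

\begin{proof}
Let $x=0$, $N:=\|e(u)\|_{L^2(B_r)}$ and $t:=\tau^4r$. Let $F$ and $S$ be given by Lemma \ref{lem:repl} in $B_r$, where $\ell\le\tau^6r$.

\step{Step 1: Choice of a circle.} The radii $s<r$ for which $\partial B_s$ meets $J$ form a set of measure at most $\tau^6r$. For almost every other radius, $1_E$ is $\Ha^1$-a.e.\ constant on $\partial B_s$, by the slicing of $BV$ functions \cite[Theorem 3.108]{AFP} in polar coordinates. Also, for almost every $s$, $\Ha^1$-a.e.\ point of $\partial B_s$ is a Lebesgue point of $u$ and of $1_E$, so that their traces from either side equal their restrictions to the circle.

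If $\tau_0$ is small, the radii $s\in S\cap(r/2,r)$ which have these two properties and satisfy $J\cap\partial B_s=\emptyset$ fill a set of measure at least $r/4$. By Fubini's theorem,
$$
\int_{r/2}^r\|F\|_{L^2(B_s\setminus B_{s-t})}^2\,ds\le t\,\|F\|^2_{L^2(B_r)}\le C\tau^4rN^2.
$$
We can therefore fix such a radius $s$ with
\begin{equation}\label{eq:layer}
\|F\|_{L^2(B_s\setminus B_{s-t})}\le C\tau^2N.
\end{equation}

\step{Step 2: The competitor.} Let $v$ be the field given by Lemma \ref{lem:repl} in $B_s$. Then $\|e(v)\|_{L^2(B_s)}\le CN$. Moreover $\int_{B_s}\dv v\,dy=0$ by Green's formula, since $v$ has the trace of the divergence free field $u$. Let $h$ and $\sigma$ be given by Theorem \ref{thm:stokes}, and define
$$
\tilde u:=\begin{cases}h&\text{in }B_s,\\ u&\text{in }\Om'\setminus B_s,\end{cases}
\qquad
\tilde E:=\begin{cases}E\setminus B_s&\text{if $1_E=0$ on }\partial B_s,\\ E\cup B_s&\text{if $1_E=1$ on }\partial B_s.\end{cases}
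$$
In the second case $u=0$ on $\partial B_s$, so $h\in H^1_0$ and $\int|e(h)|^2=\int\sigma:e(h)=0$, that is, $h=0$. In both cases, then, $\tilde u=0$ a.e.\ in $\tilde E$. The traces of $\tilde u$ and of $1_{\tilde E}$ match across $\partial B_s$. Hence $\tilde u$ is a divergence free $SBD$ field, and $J_{\tilde u}\cup\partial^*\tilde E$ meets $\overline{B_s}$ in an $\Ha^1$-negligible set. Nothing has changed outside $\overline{B_s}$, so $(\tilde E,\tilde u)\in\as(V)$. The inequality $\J(E,u)\le\J(\tilde E,\tilde u)$ gives
\begin{equation}\label{eq:comp}
\int_{B_s}|e(u)|^2\,dy+\Ha^1(J\cap B_s)\le\int_{B_s}|e(h)|^2\,dy+\Lambda r^2.
\end{equation}

\step{Step 3: Conclusion.} The matrices $e(h)$ and $e(u)$ are trace free, $\sigma$ is symmetric and divergence free, and $h-v\in H^1_0(B_s;\R^2)$. Therefore
$$
\int_{B_s}e(h):\big(e(h)-e(u)\big)\,dy=\int_{B_s}\sigma:\big(e(h)-e(u)\big)\,dy=\int_{B_s}\sigma:\big(e(v)-e(u)\big)\,dy.
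$$
Expanding the square, we obtain \eqref{eq:key} on $B_s$. Together with \eqref{eq:comp}, it yields
\begin{equation}\label{eq:excess}
\int_{B_s}|e(u)-e(h)|^2\,dy+\Ha^1(J\cap B_s)\le2\int_{B_s}|\sigma|F\,dy+\Lambda r^2.
\end{equation}
By \eqref{eq:F} we have $\|F\|_1\le C\ell N$. Using \eqref{eq:stokes} and \eqref{eq:layer}, we find
\begin{align*}
\int_{B_s}|\sigma|F\,dy&\le\|\sigma\|_{L^2(B_s)}\|F\|_{L^2(B_s\setminus B_{s-t})}+\|\sigma\|_{L^\infty(B_{s-t})}\|F\|_{1}\\
&\le C\Big(\tau^2+\frac\ell t\Big)N^2\le C\tau^2N^2.
\end{align*}
Finally, $e(h)$ is the trace free part of $\sigma$, and $s-\tau r\ge r/4$. So \eqref{eq:stokes} gives $|e(h)|\le|\sigma|\le CN/r$ on $B_{\tau r}$. By \eqref{eq:excess},
\begin{align*}
G(0,\tau r)&\le2\int_{B_{\tau r}}|e(h)|^2\,dy+2\int_{B_s}|e(u)-e(h)|^2\,dy+\Ha^1(J\cap B_s)\\
&\le C\tau^2N^2+2\Lambda r^2,
\end{align*}
and $N^2\le G(0,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{sec:end}
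What remains is the usual iteration of \cite{DGCL}.

\begin{proof}[Proof of Theorem \ref{main2}]
We first treat discs in which $J$ is negligible, and then show that there are enough of them.

\step{Step 1.} {\it If $B$ is a disc with $\overline B\subset\Om$ and $\Ha^1(J\cap B)=0$, then $u$ is smooth in $B$ and $J\cap B=\emptyset$.}

Indeed, $1_E$ is a.e.\ constant in $B$, so $\partial^*E\cap B=\emptyset$, and $u\in H^1(B;\R^2)$ by Korn's inequality. If the constant is $1$, then $u=0$ in $B$. If it is $0$, we may replace $u$ in $B$ by the field $h$ given by Theorem \ref{thm:stokes} for $v=u$. This lowers $\J$ by $\int_B|e(u-h)|^2\,dy$, so $u=h$. In both cases $u$ is smooth in $B$, and $J_u\cap B=\emptyset$.

\step{Step 2.} {\it If $x\in\Om$ and $G(x,r)/r\to0$ as $r\to0$, then $x\notin\overline J$.}

Fix $\tau\in(0,\tau_0]$ with $C_0\tau\le1/2$, and put
$$
\Theta(y,r):=\frac{G(y,r)}r+\frac{8\Lambda r}\tau.
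$$
If $\overline{B_r(y)}\subset\Om$ and $\Theta(y,r)\le\tau^6$, then Proposition \ref{prop:decay} and $\tau\le1/4$ give
$$
\Theta(y,\tau r)\le\frac{G(y,r)}{2r}+\frac{2\Lambda r}\tau+8\Lambda r\le\frac12\,\Theta(y,r).
$$
By induction $\Theta(y,\tau^kr)\le2^{-k}\tau^6$ for all $k$. As $G(y,\cdot)$ is nondecreasing, $G(y,\rho)/\rho\to0$ when $\rho\to0$.

Now choose $r$ with $\overline{B_{2r}(x)}\subset\Om$ and $\Theta(x,2r)\le\tau^6/2$. Every $y\in B_r(x)$ satisfies $\Theta(y,r)\le2\Theta(x,2r)\le\tau^6$, so $\Ha^1(J\cap B_\rho(y))/\rho\to0$. By \eqref{eq:dens1}, $\Ha^1(J\cap B_r(x))=0$, and Step 1 gives $J\cap B_r(x)=\emptyset$.

\step{Step 3.} By \eqref{eq:dens0}, the hypothesis of Step 2 holds at $\Ha^1$-a.e.\ $x\in\Om\setminus J$. Hence $\Ha^1(\Om\cap(\overline J\setminus J))=0$. The smoothness of $u$ in $\Om\setminus\overline J$ follows from Step 1.
\end{proof}

\end{document}
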